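\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{{\boldsymbol{A}}}
\newcommand{\bQ}{{\boldsymbol{Q}}}
\newcommand{\bX}{{\boldsymbol{X}}}
\newcommand{\bZ}{{\boldsymbol{Z}}}
\newcommand{\be}{{\boldsymbol{e}}}
\newcommand{\bg}{{\boldsymbol{g}}}
\newcommand{\bq}{{\boldsymbol{q}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\bXi}{{\boldsymbol{\Xi}}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\bbeta}{{\boldsymbol{\beta}}}
\newcommand{\bvare}{{\boldsymbol{\varepsilon}}}
\newcommand{\bone}{{\boldsymbol{1}}}
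\newcommand{\bzero}{{\boldsymbol{0}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\OO}{O_{*}}
\newcommand{\INARp}{\textup{INAR($p$)}}
\newcommand{\EE}{\operatorname{E}}
\newcommand{\PP}{\operatorname{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\vare}{\varepsilon}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ft}{{\lfloor t\rfloor}}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\renewcommand{\mid}{\,|\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}{Theorem.}[section]
\newtheorem{Pro}{Proposition.}[section]
\newtheorem{Cor}{Corollary.}[section]
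\newtheorem{Def}{Definition.}[section]
\theorembodyfont{\rm}
\newtheorem{Rem}{Remark.}[section]

\begin{document}

\begin{center}
 {\bfseries\Large The exact rate of convergence\\[1mm]
  of unstable \INARp\ processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{}
\footnote{\textit{2020 Mathematics Subject Classifications\/}: 60J80, 60F17, 60F15.}
\footnote{\textit{Key words and phrases\/}: unstable \INARp\ processes, multi-type
 branching processes, squared Bessel processes, strong approximation, Wasserstein distance.}

\vspace*{-8mm}

\begin{abstract}
We determine how fast a primitive unstable integer-valued autoregressive process of order
$p\geq2$ approaches its squared Bessel limit. If the innovations have finite variance, then
the Wasserstein distance between the scaled step process and the limit, taken with respect
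to the supremum norm, is of exact order $\sqrt{(\log n)/n}$, whatever the dimension of the
limit. If the innovations have a tail of order $x^{-r}$ with $1<r<2$, then the exact order
is $n^{1/r-1}$. For convergence alone, a finite mean is necessary and sufficient. The upper
bounds come from one coupling on the whole half-line, and they extend to critical primitive
multi-type branching processes with immigration whose offspring moments are finite.
\end{abstract}

\section{Introduction}

Integer-valued autoregressive models describe time series of counts by putting binomial
thinning in the place of multiplication. We work with the model of order $p$, \INARp, in the
form given by Du and Li \cite{DuLi}. It is called unstable when its coefficients add up to
one. Barczy, Isp\'any and Pap \cite[Theorem 3.1]{BIP} proved that, for a primitive unstable
\INARp\ process $(X_k)$ with zero start and square integrable innovations, the step processes
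$(n^{-1}X_\nt)_{t\geq0}$ converge weakly to a squared Bessel process. Limit theorems of this
kind underlie unit root inference for counts, see, e.g., Lu and Isp\'any \cite{LuIsp}.

The corresponding theorem for critical single-type branching processes with immigration is due
to Wei and Winnicki \cite{WW}; see also Li \cite{Li} and Barczy et al.\ \cite{BBP}. Isp\'any
and Pap \cite{IP} extended it to primitive multi-type processes. Recently, Sharipov \cite{Sha}
treated dependent immigration, Barczy and Bezd\'any \cite{BB} treated decomposable processes,
and Sharipov et al.\ \cite{STW} proved a single-type local limit theorem assuming only a finite
immigration mean.

Much less is known about the speed of convergence of the paths. Borovkov \cite{Bor} studied the
rate in the diffusion approximation of branching processes. We could not consult that paper,
and we make no claim of priority in the classical single-type setting. The closest recent work
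concerns critical Hawkes processes, which are continuous time relatives of unstable INAR
processes with the same kind of limit. Horst and Xu \cite[Theorem 2.12]{HX} bounded a
Wasserstein distance between linear functionals of the paths, and Coutin et al.\ \cite{CMR}
obtained a bound in the supremum norm. These rates are logarithmic. A basic obstacle is that the
diffusion coefficient of the limit is not Lipschitz at zero. Indeed, approximations of such
diffusions based on equidistant values of the driving Wiener process have arbitrarily small
polynomial rates when the dimension is small, see Hefter and Jentzen \cite{HJ}.

To our knowledge, no rate has been available in the theorem of \cite{BIP}. In this paper we find
the exact one. Under the hypotheses of that theorem, and apart from the cases with a
deterministic limit, the Wasserstein distance in the supremum norm is of order
$\sqrt{(\log n)/n}$. There is no restriction on the dimension of the limit. The lower bound is
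not an effect of using step functions, since it holds already at the observation times. We also
remove the second moment assumption: convergence holds if and only if the innovations have a
finite mean, and for tails of order $x^{-r}$, $1<r<2$, the exact rate is $n^{1/r-1}$.

Our coupling looks into the future. We split the discrete process into the families of the
immigrants, split the limit into the excursions of Pitman and Yor \cite{PY}, and pair families
with excursions of the same lifetime. Given its lifetime, an excursion is a squared Bessel bridge
of dimension $4$, regardless of the dimension of the limit. Hence the singularity at zero becomes
repulsive, and a step by step coupling becomes stable. Three further ingredients are borrowed.
The first is the decomposition of a tree of given height along its leftmost longest line of
descent, due to Geiger and Kersting \cite{GK}. The second is the normal approximation in
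transport distances of Rio \cite{Rio} and Bobkov \cite{Bob}. The third is the monotonicity of
the drift after taking square roots, familiar from numerical work such as Dereich et al.\
\cite{DNS}.

Section \ref{model} introduces the model and its branching representation. The results are stated
in Section \ref{results}, and Section \ref{application} applies them to almost sure behavior.
The main proofs are given in Section \ref{proofs}. The Appendix contains estimates for lifetimes
and moments, a maximal inequality, and the theorems of Bobkov and of Pitman and Yor in the form
we need.

\section{The \INARp\ model}\label{model}

We write $\ZZ_+$, $\NN$ and $\RR_+$ for the non-negative integers, the positive integers and the
non-negative reals. The unit vectors of $\RR^p$ are $\be_1,\dots,\be_p$, and $\bone$ is their
sum. We put $|\bx|:=\sum_i|x_i|$ and $\by^{\bx}:=\prod_iy_i^{x_i}$, with $0^0:=1$. The Euclidean
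norm is $|\cdot|_2$, the $L^r$-norm of a random variable is $\|\cdot\|_r$, and
$\ell_x:=\log(1+x)$. The letters $c$ and $C$ denote positive constants which may change from line
to line. They, and the constants in $O(\cdot)$, depend only on the model and on the order of the
moment in question.

\begin{Def}
Let $\alpha_1,\dots,\alpha_p\in[0,1]$. Take independent random variables $\xi_{k,i,j}$ and
$\vare_k$, where $\xi_{k,i,j}$ is Bernoulli with mean $\alpha_i$ and the innovations $\vare_k$
have a common law on $\ZZ_+$. The zero start \INARp\ process is defined by
$X_0=\dots=X_{-p+1}=0$ and
\[
  X_k=\sum_{i=1}^p\sum_{j=1}^{X_{k-i}}\xi_{k,i,j}+\vare_k,\qquad k\in\NN.
\]
It is unstable if $\alpha_1+\dots+\alpha_p=1$. It is primitive if $\alpha_p>0$ and
$\gcd\{i:\alpha_i>0\}=1$.
\end{Def}

For an unstable process we use the notation
\[
 \mu_\vare:=\EE(\vare_1),\qquad
 \sigma_\alpha^2:=\sum_{i=1}^p\alpha_i(1-\alpha_i),\qquad
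 \bar\alpha_i:=\sum_{j=i}^p\alpha_j,\qquad
 \varphi'(1)=\sum_{i=1}^pi\alpha_i=\sum_{i=1}^p\bar\alpha_i,
\]
where $\varphi(\lambda):=\lambda^p-\alpha_1\lambda^{p-1}-\dots-\alpha_p$. If the process is
primitive and $p\geq2$, then $0<\alpha_p<1$, so $\sigma_\alpha^2>0$.

A $p$-type branching process with immigration is given by $\bX_0=\bzero$ and
\[
  \bX_k=\sum_{i=1}^p\sum_{j=1}^{X_{k-1,i}}\bxi_{k,i,j}+\bvare_k,\qquad k\in\NN.
\]
Here the $\bxi_{k,i,j}$ and $\bvare_k$ are independent $\ZZ_+^p$-valued vectors, distributed as
$\bxi_i$ and $\bvare$, respectively. Let $\bA$ be the matrix with columns $\EE(\bxi_i)$. If $\bA$
is primitive with spectral radius $1$, then the Perron--Frobenius theorem provides vectors $\bu$
and $\bv$ with positive coordinates such that
\begin{equation}\label{PF}
  \bA\bu=\bu,\qquad \bA^\top\bv=\bv,\qquad \bu^\top\bv=1,\qquad
  \bA^k-\bu\bv^\top=O(\ee^{-ck}).
\end{equation}
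In this case we put $\sigma_i^2:=\var(\bv^\top\bxi_i)$.

\begin{Def}
The process $(\bX_k)_{k\in\ZZ_+}$ is called admissible if
\begin{enumerate}
 \item[\textup{(i)}] $\bA$ is primitive with spectral radius $1$, and $\sigma_i^2>0$ for some $i$,
 \item[\textup{(ii)}] $\bxi_1,\dots,\bxi_p$ have finite moments of all orders, and
       $0<\EE|\bvare|<\infty$.
\end{enumerate}
\end{Def}

Replacing $(\bu,\bv)$ by $(a\bu,\bv/a)$ divides $\sum_iu_i\sigma_i^2$ by $a$. For an admissible
process we always choose the normalization
\begin{equation}\label{norm}
  \sum_{i=1}^pu_i\sigma_i^2=4,\qquad\text{and we put}\qquad \delta:=\bv^\top\EE(\bvare).
\end{equation}
We denote by $\cY$ the squared Bessel process of dimension $\delta$ starting from zero, so that
$\dd\cY_t=\delta\,\dd t+2\sqrt{\cY_t}\,\dd\cW_t$ with a standard Wiener process $\cW$.

\begin{Pro}\label{embedding}
Let $(X_k)$ be a primitive unstable zero start \INARp\ process with $p\geq2$ and
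$0<\mu_\vare<\infty$. Then $\bX_k:=(X_k,\dots,X_{k-p+1})^\top$, $k\in\ZZ_+$, is admissible, with
\[
  \bu=c_\alpha\bone,\qquad v_i=\frac{\bar\alpha_i}{c_\alpha\varphi'(1)},\qquad
  \delta=\frac{\mu_\vare}{c_\alpha\varphi'(1)},\qquad\text{where}\quad
  c_\alpha:=\frac{\sigma_\alpha^2}{4\varphi'(1)^2}.
\]
\end{Pro}

\noindent\textbf{Proof.}
Take $\bxi_{k,i,j}=\xi_{k,i,j}\be_1+\be_{i+1}$, where $\be_{p+1}:=\bzero$, and
$\bvare_k=\vare_k\be_1$. Then $\bA$ is the companion matrix of $\varphi$, which is primitive with
spectral radius $1$ by \cite[Proposition 2.1]{BIP}. We have $\bA\bone=\bone$ and
$\alpha_i\bar\alpha_1+\bar\alpha_{i+1}=\bar\alpha_i$, which gives the equalities in \eqref{PF}.
Finally, $\sigma_i^2=v_1^2\alpha_i(1-\alpha_i)$, which gives \eqref{norm}.
\proofend

\medskip

Let $(\bZ_k)_{k\in\ZZ_+}$ be the branching process without immigration, and let
$\bZ_k:=\bzero$ for $k<0$. Its law is $\PP_\bz$ if $\bZ_0=\bz$. If $\bZ_0=\be_i$, we write
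$\PP_i$ and speak of a \emph{family}. The \emph{lifetime} is
$H:=\min\{k\geq0:\bZ_k=\bzero\}$, and we put
\[
  \bq_h:=\big(\PP_i(H\leq h)\big)_{i=1}^p,\qquad \bpi_h:=\big(\PP_i(H=h)\big)_{i=1}^p.
\]
An \emph{excursion of length} $\zeta>0$ is a process $\cE_t=|\bbeta_t|_2^2$, $t\in[0,\zeta]$,
where $\bbeta$ is a four-dimensional Brownian bridge from $\bzero$ to $\bzero$ on $[0,\zeta]$.
We set $\cE_t:=0$ for $t\notin[0,\zeta]$.

\section{Rate of convergence of unstable \INARp\ processes}\label{results}

Let $\cX$ be the unique strong solution of
\begin{equation}\label{SDE}
  \dd\cX_t=\frac1{\varphi'(1)}\Big(\mu_\vare\,\dd t+\sqrt{\sigma_\alpha^2\cX_t^+}\,\dd\cW_t\Big),
  \qquad \cX_0=0.
\end{equation}
In the setting of Proposition \ref{embedding} we have $\cX=c_\alpha\cY$. A coupling of two
processes is a realization of both on one probability space.

\begin{Thm}\label{main}
Let $(X_k)$ be a primitive unstable zero start \INARp\ process with $p\geq2$ and
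$0<\mu_\vare<\infty$.
\begin{enumerate}
\item[\textup{(i)}] There is a coupling of $(X_k)$ and $\cX$ for which
 $R_n:=\sup_{t\in[0,n]}|X_\ft-\cX_t|$ satisfies, as $n\to\infty$,
 \begin{equation}\label{rates}
  \EE(R_n)=\begin{cases}
    O(\sqrt{n\log n}) & \text{if $\PP(\vare_1>x)=O(x^{-2})$, e.g., if $\EE(\vare_1^2)<\infty$,}\\
    O(n^{1/r}) & \text{if $\PP(\vare_1>x)=O(x^{-r})$ with $r\in(1,2)$,}\\
    o(n) & \text{in every case.}
  \end{cases}
 \end{equation}
\item[\textup{(ii)}] There are $c>0$ and $n_0\in\NN$ such that, for all $n\geq n_0$ and every
 coupling,
 \[
   \PP\Big(\max_{0\leq k\leq n}|X_k-\cX_k|\geq c\sqrt{n\log n}\Big)\geq c.
 \]
 If $\liminf_{x\to\infty}x^r\PP(\vare_1>x)>0$ for some $r\in(1,2)$, then the same holds with
 $n^{1/r}$ in place of $\sqrt{n\log n}$.
\end{enumerate}
\end{Thm}

Put $\cX^n_t:=n^{-1}X_\nt$. For $T>0$ consider the Wasserstein distance
\[
  \mathsf W_T(\cX^n,\cX):=\inf\EE\Big(\sup_{t\in[0,T]}|\cX^n_t-\cX_t|\Big),
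\]
the infimum being taken over all couplings. Since $(n^{-1}\cX_{nt})_{t\in\RR_+}$ has the law of
$\cX$, Theorem \ref{main} gives the following statement. Here $\asymp$ means that the ratio of the
two sides eventually lies between two positive constants.

\begin{Cor}\label{wass}
Under the assumptions of Theorem \ref{main}, $\mathsf W_T(\cX^n,\cX)\to0$ for each $T>0$. In
particular, $\cX^n$ converges weakly to $\cX$ in the Skorokhod space. Moreover, for each $T>0$,
\[
  \mathsf W_T(\cX^n,\cX)\asymp\begin{cases}
    \sqrt{(\log n)/n} & \text{if $\PP(\vare_1>x)=O(x^{-2})$, e.g., if $\EE(\vare_1^2)<\infty$,}\\
    n^{1/r-1} & \text{if $\PP(\vare_1>x)\asymp x^{-r}$ with $r\in(1,2)$.}
  \end{cases}
\]
\end{Cor}

\begin{Rem}
The condition $\mu_\vare<\infty$ is necessary. Suppose $\mu_\vare=\infty$. Replacing $\vare_k$ by
$\min(\vare_k,K)$ decreases the process. By Corollary \ref{wass}, the limit of the truncated
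process at time $1$ is gamma distributed with scale $2c_\alpha$ and with a shape parameter which
tends to infinity with $K$. Hence $X_n/n\to\infty$ in probability.
\proofend
\end{Rem}

\begin{Rem}
Two cases of \cite[Theorem 3.1]{BIP} are left out above, and both are elementary. If
$\mu_\vare=0$, then all processes vanish. If $p=1$, then $X_k=\vare_1+\dots+\vare_k$ and
$\cX_t=\mu_\vare t$.
\proofend
\end{Rem}

By Proposition \ref{embedding}, part (i) of Theorem \ref{main} follows by taking first
coordinates in the next result. This result also covers, for example, Poisson or geometric
variables $\xi_{k,i,j}$ in place of Bernoulli ones.

\begin{Thm}\label{multi}
An admissible process $(\bX_k)$ can be coupled with $\cY$ in such a way that
$R_n:=\sup_{t\in[0,n]}|\bX_\ft-\cY_t\bu|$ satisfies \eqref{rates}, with $|\bvare|$ in place of
$\vare_1$.
\end{Thm}

The main step towards Theorem \ref{multi} concerns a single family.

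\begin{Pro}\label{family}
Consider the offspring laws of an admissible process, and let $\pi_{h,i}>0$. A family with law
$\PP_i(\,\cdot\mid H=h)$ and an excursion $\cE$ of length $h$ can be coupled so that
\begin{equation}\label{family1}
  \Big\|\sup_{t\in\RR}|\bZ_\ft-\cE_t\bu|\Big\|_{5/2}\leq C\sqrt{h\ell_h}.
\end{equation}
Moreover,
\begin{equation}\label{family2}
  \EE_i\Big(\max_{k\leq L}|\bZ_k|^3\,\Big|\,H=h\Big)\leq CL^3,\qquad L\in\NN.
\end{equation}
The constants do not depend on $h$, $i$ and $L$.
\end{Pro}

It matters that the exponent in \eqref{family1} exceeds $2$. Up to time $n$ there are about $n/L$
families with lifetime of order $L$. Together they cause an error of order at most
$(n/L)^{2/5}\sqrt{L\ell_L}$, and the sum of these terms over $L=1,2,4,\dots$ up to $n$ is of the
order of the last one. Families and excursions which find no partner are estimated separately.

\section{Application to almost sure behavior}\label{application}

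The coupling in Theorem \ref{main} does not depend on $n$. Unlike weak convergence, it therefore
carries almost sure properties of $\cX$ over to the time series.

\begin{Cor}
Let the assumptions of Theorem \ref{main} hold.
\begin{enumerate}
\item[\textup{(i)}] If $\EE(\vare_1^2)<\infty$, then in the coupling of Theorem \ref{main} we have
 $R_n=o(\sqrt n(\log n)^a)$ almost surely, for each $a>3/2$.
\item[\textup{(ii)}] If $\EE(\vare_1^r)<\infty$ for some $r>1$, then
 \[
   \limsup_{n\to\infty}\frac{X_n}{n\log\log n}=\frac{\sigma_\alpha^2}{2\varphi'(1)^2}
   \qquad\text{almost surely.}
 \]
\end{enumerate}
\end{Cor}

\noindent\textbf{Proof.}
In case (i), the series $\sum_{j\geq1}2^{-j/2}j^{-a}R_{2^j}$ has finite mean by \eqref{rates}. Its
terms thus tend to zero almost surely, and the claim follows because $R_n$ is monotone. In case
(ii), the same argument gives $R_n=o(n)$ almost surely. It remains to use $\cX=c_\alpha\cY$ and the
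law of the iterated logarithm $\limsup_{t\to\infty}\cY_t/(2t\log\log t)=1$, which holds almost
surely for every $\delta>0$, see Shiga and Watanabe \cite{SW}.
\proofend

\section{Proofs of Theorems \ref{main} and \ref{multi}}\label{proofs}

For a random variable or vector $Y$ and a positive random variable $U$, we write $Y=\OO(U)$ if
$\|\,|Y|/U\|_r\leq C_r$ for every $r\geq1$, uniformly in the parameters present (such as $k$, $h$,
$i$ and $L$). By H\"older's inequality, $\OO(U)\OO(U')=\OO(UU')$. If $Y=\OO(U)$ and $U$ is
$\cF$-measurable, then $\EE(Y\mid\cF)=\OO(U)$. For integers $0\leq k<h$ we abbreviate
\[
  s:=h-k,\qquad m_k:=\min(k+1,s).
\]
Note that $\sum_{k<h}1/m_k\leq C\ell_h$.

\subsection*{A stability lemma}

Fix $h\in\NN$ and a filtration $(\cF_k)$. For $0\leq k\leq h-2$ let $G_{k+1}$ be standard normal,
$\cF_{k+1}$-measurable and independent of $\cF_k$. We call an adapted sequence
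$(V_k)_{0\leq k<h}$ \emph{regular} if
\begin{equation}\label{R1}
  V_k\geq4,\qquad V_k=\OO(m_k),\qquad \PP(V_k\leq x)\leq Cx^2/m_k^2\quad\text{for all $x>0$,}
\end{equation}
and if, for $k\leq h-2$,
\begin{equation}\label{R2}
 \begin{gathered}
  V_{k+1}=V_k+4-\frac{2V_k}{s}+2\sqrt{V_k}\,G_{k+1}+\eta_{k+1},\\
  \eta_{k+1}=\OO(1),\qquad \EE(\eta_{k+1}\mid\cF_k)=\OO(V_k^{-1/2}).
 \end{gathered}
\end{equation}

\begin{Lem}\label{stability}
Let $(V_k)$ and $(V_k')$ be regular with the same $(\cF_k)$ and $(G_k)$. Then
\begin{gather}
  \max_{k\leq\min(L,h-1)}V_k=\OO(L),\qquad L\in\NN,\label{stab1}\\
  \Big\|\max_{k<h}|V_k-V_k'|\Big\|_{5/2}\leq C\sqrt{h\ell_h},\label{stab2}
\end{gather}
with constants depending only on those in \eqref{R1} and \eqref{R2}.
\end{Lem}

\noindent\textbf{Proof.}
Put $\rho_k:=\sqrt{V_k}$ and $\rho_k':=\sqrt{V_k'}$. Since $m_k\leq s$, we have
\[
  V_{k+1}-V_k=2\rho_kG_{k+1}+\OO(1).
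\]
As $\rho_k=\OO(\sqrt{k+1})$, the inequalities of Burkholder and Minkowski give \eqref{stab1}.

The expansion $\sqrt{1+x}=1+x/2-x^2/8+O(|x|^3)$ holds uniformly for $x\geq-1$. Applying it with
$x=(V_{k+1}-V_k)/V_k$, we get
\[
  \rho_{k+1}=\rho_k+\frac{3}{2\rho_k}-\frac{\rho_k}{s}+G_{k+1}
             +\frac{\eta_{k+1}+1-G_{k+1}^2}{2\rho_k}+\OO(\rho_k^{-2}),
\]
and likewise for $\rho'$. Therefore $\Delta_k:=\rho_k-\rho_k'$ satisfies
\[
  \Delta_{k+1}=\theta_k\Delta_k+\lambda_{k+1},\qquad
  \theta_k:=1-\frac{3}{2\rho_k\rho_k'}-\frac1s,
\]
where
\[
  \lambda_{k+1}=\OO\Big(\frac1{\rho_k}+\frac1{\rho_k'}\Big),\qquad
  \bar\lambda_k:=\EE(\lambda_{k+1}\mid\cF_k)=\OO\Big(\frac1{V_k}+\frac1{V_k'}\Big).
\]
Since $\rho_k\rho_k'\geq4$ and $s\geq2$, we have $0\leq\theta_k\leq1-1/(\rho_k\rho_k')$. Together
with $2|\Delta_k\bar\lambda_k|\leq\Delta_k^2/(\rho_k\rho_k')+\rho_k\rho_k'\bar\lambda_k^2$, this
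yields
\begin{equation}\label{energy}
  \Delta_{k+1}^2\leq\Delta_k^2+\rho_k\rho_k'\bar\lambda_k^2+\lambda_{k+1}^2
                   +2\theta_k\Delta_k(\lambda_{k+1}-\bar\lambda_k).
\end{equation}

By \eqref{R1}, $\|V_k^{-a}\|_r\leq Cm_k^{-a}$ whenever $a>0$ and $ar<2$, and the same holds for
$V_k'$. Further,
\[
  \rho_k\rho_k'\bar\lambda_k^2=\OO\Big(m_k^{1/2}\big(V_k^{-3/2}+(V_k')^{-3/2}\big)\Big).
\]
Fix $r:=13/10$. As $3r/2<2$, H\"older's inequality shows that each of
$\rho_k\rho_k'\bar\lambda_k^2$, $\lambda_{k+1}^2$ and $(\lambda_{k+1}-\bar\lambda_k)^2$ has
$L^r$-norm at most $C/m_k$.

Let $\Delta^*:=\max_{k<h}|\Delta_k|$, which has finite moments. We sum \eqref{energy}, noting that
$\Delta_0=\OO(1)$ and that the last term is a martingale difference. The inequalities of
Burkholder and Cauchy--Schwarz give
\[
  \|\Delta^*\|_{2r}^2
  \leq C\ell_h+C\|\Delta^*\|_{2r}\Big\|\sum_k(\lambda_{k+1}-\bar\lambda_k)^2\Big\|_r^{1/2}
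  \leq C\ell_h+C\|\Delta^*\|_{2r}\sqrt{\ell_h}.
\]
Hence $\|\Delta^*\|_{13/5}\leq C\sqrt{\ell_h}$. By \eqref{stab1},
$\max_k(\rho_k+\rho_k')=\OO(\sqrt h)$. Since $|V_k-V_k'|\leq\Delta^*(\rho_k+\rho_k')$ and
$5/2<13/5$, H\"older's inequality gives \eqref{stab2}.
\proofend

\subsection*{Proof of Proposition \ref{family}}

\noindent\textsf{Step 1: the conditioned family.}
Order the children of each individual according to their types. On $\{H=h\}$ we mark one individual
in each generation $k<h$. The ancestor is marked. If $s\geq2$, the marked individual of generation
$k$ passes the mark to its first child whose own family has lifetime $s-1$.

We label the marked individual of generation $k$ by ``$=s$''. Its children before the marked child
are labelled ``$\leq s-2$'', and those after it ``$\leq s-1$''. The children of an individual
labelled ``$\leq s'$'' are labelled ``$\leq s'-1$''. Thus each unmarked individual of generation
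$k$ has a label ``$\leq s'$'' with $s'\in\{s-1,s\}$. By the branching property and induction on $k$,
given the labelled generations $0,\dots,k$, the families of the members of generation $k$ are
independent, and each is conditioned to have a lifetime as stated by its label.

Let $s\geq2$. An individual of type $i$ labelled ``$\leq s'$'' has offspring $\bx$ with probability
\begin{equation}\label{unmarked}
  \PP(\bxi_i=\bx)\frac{\bq_{s'-1}^{\bx}}{q_{s',i}}
  =\PP(\bxi_i=\bx)\bigg(1-\frac{\bv^\top\bx-v_i}{2s}
     +O\Big(\frac{(1+|\bx|^2)\ell_s}{s^2}\Big)\bigg).
\end{equation}
Here we used Lemma \ref{lifetime} and $(\bone-\bw)^\bx=1-\bw^\top\bx+O(|\bw|^2|\bx|^2)$ for
$\bw\in[0,1]^p$. A marked individual of type $i$ has offspring $\bx$, with ordered types
$j_1,\dots,j_{|\bx|}$, and marks its $a$th child with probability
\[
  \PP(\bxi_i=\bx)\,\frac{\pi_{s-1,j_a}}{\pi_{s,i}}\prod_{b<a}q_{s-2,j_b}\prod_{b>a}q_{s-1,j_b}.
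\]
By Lemma \ref{lifetime}, it therefore has offspring $\bx$ and marks a child of type $j$ with
probability
\begin{equation}\label{marked}
  \PP(\bxi_i=\bx)\bigg(\frac{x_jv_j}{v_i}+O\Big(\frac{|\bx|^2\ell_s}{s}\Big)\bigg).
\end{equation}
Only labels of positive probability occur, so the denominators are positive. For bounded $s$ both
expansions are then trivial.

All these offspring laws have uniformly bounded moments of every order. Under \eqref{unmarked},
the mean of $\bx$ is $\bA\be_i+O(1/s)$, and
\begin{equation}\label{meanvar}
  \text{$\bv^\top\bx$ has mean \ }v_i-\frac{\sigma_i^2}{2s}+O\Big(\frac{\ell_s}{s^2}\Big)
  \text{ \ and variance \ }\sigma_i^2+O\Big(\frac1s\Big).
\end{equation}
Let $\by\in\{\bv,\be_1,\dots,\be_p\}$. If $\by^\top\bxi_i$ is degenerate, then so is
$\by^\top\bx$ under \eqref{unmarked}. Otherwise the variance of $\by^\top\bx$ has a positive limit
as $s\to\infty$. Hence the non-zero variances are bounded away from zero. Consequently,
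\eqref{quantile} applies, with uniform constants, to centered sums of the variables $\by^\top\bx$
over the unmarked members of a generation.

The matrix $P_{ij}:=A_{ji}v_j/v_i$ is stochastic and irreducible, with stationary distribution
$(u_iv_i)_{i=1}^p$. By \eqref{norm}, the function $i\mapsto\sigma_i^2/v_i$ has stationary mean $4$.
So there is a function $\chi$ with
\[
  \chi(i)-\sum_{j=1}^pP_{ij}\chi(j)=\frac{\sigma_i^2}{v_i}-4,\qquad i=1,\dots,p.
\]
Adding a constant, we may assume $\chi\geq4$. Since
$\EE((\bv^\top\bxi_i)^2)/v_i=v_i+\sigma_i^2/v_i$, under \eqref{marked}
\begin{equation}\label{markedmean}
  \text{$\bv^\top\bx+\chi(j)$ has mean \ }v_i+\chi(i)+4+O(\ell_s/s).
\end{equation}
Let $I_k$ be the type of the marked individual of generation $k$, and put
\[
  V_k:=\bv^\top\bZ_k+\chi(I_k),\qquad \rho_k:=\sqrt{V_k},\qquad 0\leq k<h.
\]
Then $c|\bZ_k|\leq V_k\leq C|\bZ_k|$, so $(V_k)$ satisfies \eqref{R1} by Lemma \ref{moments}.

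\medskip

\noindent\textsf{Step 2: the coupling.}
Let $\cE=|\bbeta|_2^2$ be an excursion of length $h$. Let $U_1,U_2,\dots$ be independent uniform
variables, independent of $\bbeta$, and let
$\cF_k:=\sigma(\bbeta_0,\dots,\bbeta_k,U_1,\dots,U_k)$. For $k\leq h-2$,
\[
  \bbeta_{k+1}=(1-1/s)\bbeta_k+(1-1/s)^{1/2}\bg_{k+1},
\]
where $\bg_{k+1}$ is standard normal in $\RR^4$ and independent of $\cF_k$. Let $G_{k+1}$ be the
component of $\bg_{k+1}$ in the direction of $\bbeta_k$, or in a fixed direction if
$\bbeta_k=\bzero$. Then
\[
  \cE_{k+1}=(1-1/s)^2\cE_k+2(1-1/s)^{3/2}\sqrt{\cE_k}\,G_{k+1}+(1-1/s)|\bg_{k+1}|_2^2.
\]
For $1\leq k<h$, $\cE_k$ is $ks/h$ times a chi-square variable with four degrees of freedom, and
$m_k/4\leq ks/h\leq m_k$. Hence $V_k':=\cE_k+4$ satisfies \eqref{R1}. By the last display it also
satisfies \eqref{R2}, the conditional mean of the remainder being $4/s+\cE_k/s^2=\OO(1/s)$. Thus
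$(V_k')$ is regular.

We build the labelled family recursively. Suppose that generations $0,\dots,k$ are constructed and
$\cF_k$-measurable, where $k\leq h-2$. Let $S_{k+1}$ denote the sum of $\bv^\top\bx$ over the
offspring vectors $\bx$ of the unmarked members of generation $k$. We generate $S_{k+1}$ as the
quantile transform of $G_{k+1}$, according to its conditional law from Step 1. Then we use $U_{k+1}$
to draw the labelled generation $k+1$ from its conditional law given the earlier generations and
$S_{k+1}$.

The resulting family has law $\PP_i(\,\cdot\mid H=h)$, and its transitions given $\cF_k$ are those
of Step 1. With $\Sigma_k^2:=\var(S_{k+1}\mid\cF_k)$, \eqref{quantile} gives
\begin{equation}\label{SG}
  S_{k+1}-\EE(S_{k+1}\mid\cF_k)=\Sigma_kG_{k+1}+\OO(1).
\end{equation}

\noindent\textsf{Step 3: the family stays close to the ray spanned by $\bu$.}
Put $\bXi_0:=\bZ_0$ and $\bXi_{k+1}:=\bZ_{k+1}-\bA\bZ_k$. Then
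\begin{equation}\label{perp}
  \bZ_k^\perp:=\bZ_k-(\bv^\top\bZ_k)\bu=\sum_{j=0}^k(\bA^{k-j}-\bu\bv^\top)\bXi_j.
\end{equation}
Since $|\bZ_k|/s=\OO(1)$, the vector $\bXi_{k+1}$ differs by $\OO(1)$ from the conditionally
centered sum of the offspring vectors of the unmarked individuals. By \eqref{quantile}, given
$\cF_k$, each coordinate of this sum has the law of a centered normal variable of variance at most
$CV_k$, plus an error with uniformly bounded moments. It follows that
\begin{equation}\label{Xi}
  \bXi_{k+1}=\OO(\rho_k),\qquad
  \big\|\big(|\bXi_{k+1}|-K\rho_k\sqrt{\ell_h}\,\big)^+\big\|_3\leq C
\end{equation}
for a sufficiently large constant $K$. For the second bound we used $\|\rho_k\|_3\leq C\sqrt h$ and
$\|(|G|-2\sqrt{\ell_h})^+\|_3\leq Ch^{-1/2}$ for a standard normal $G$.

As $V_{k+1}-V_k=\bv^\top\bXi_{k+1}+O(1)$, we get
$|\rho_{k+1}-\rho_k|\leq|V_{k+1}-V_k|/\rho_k=\OO(1)$. Thus, for $j\leq k$,
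\[
  \rho_j/\rho_k\leq1+|\rho_j-\rho_k|=\OO(1+k-j).
\]
Now \eqref{perp}, \eqref{Xi} and the exponential decay in \eqref{PF} yield
$\bZ_k^\perp=\OO(\rho_k)$. By \eqref{norm}, we conclude
\begin{equation}\label{average}
  \sum_{j=1}^pZ_{k,j}\sigma_j^2=4V_k+\OO(\rho_k).
\end{equation}

\noindent\textsf{Step 4: $(V_k)$ is regular.}
By \eqref{meanvar}, \eqref{markedmean} and \eqref{average},
\begin{align*}
  \EE(V_{k+1}-V_k\mid\cF_k)
  &=4-\frac1{2s}\sum_{j=1}^pZ_{k,j}\sigma_j^2
     +O\Big(\frac{\ell_s}s+\frac{|\bZ_k|\ell_s}{s^2}\Big)\\
  &=4-\frac{2V_k}s+\OO(s^{-1/2}),
\end{align*}
and $s^{-1/2}=\OO(1/\rho_k)$ by \eqref{R1}. Similarly, $\Sigma_k^2=4V_k+\OO(\rho_k)$, whence
\[
  |\Sigma_k-2\rho_k|\leq\frac{|\Sigma_k^2-4V_k|}{2\rho_k}=\OO(1).
\]
Since $V_{k+1}-S_{k+1}=\OO(1)$, \eqref{SG} gives
$V_{k+1}-\EE(V_{k+1}\mid\cF_k)=2\rho_kG_{k+1}+\OO(1)$. This proves \eqref{R2}.

\medskip

\noindent\textsf{Step 5: conclusion.}
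Lemma \ref{stability} now applies, and \eqref{stab1} gives \eqref{family2}. By \eqref{perp},
\eqref{Xi} and \eqref{stab1},
\[
  \Big\|\max_{k<h}|\bZ_k^\perp|\Big\|_3\leq C\Big\|\max_{k<h}|\bXi_k|\Big\|_3
  \leq C\sqrt{h\ell_h}+Ch^{1/3}.
\]
For $0\leq k<h$ and $t\in[k,k+1)$ we have
\[
  |\bZ_k-\cE_t\bu|\leq|\bZ_k^\perp|+C\big(1+|V_k-V_k'|+|\cE_t-\cE_k|\big),
\]
and both processes vanish outside $[0,h)$. So \eqref{family1} follows from \eqref{stab2} and
\eqref{bridge}.
\proofend

\subsection*{Proof of Theorem \ref{multi}}

For $x>0$ put
\[
  \psi(x):=\EE\big(|\bvare|\min(1,|\bvare|/x)\big)+\ell_x/x.
\]
The function $\psi$ is bounded, non-increasing and tends to $0$ at infinity, while $x\psi(x)$ is
non-decreasing. Below, $L$, $B$ and $N$ range over $\{1,2,4,\dots\}$. We construct a coupling for
which
\begin{equation}\label{master}
  \EE(R_N)\leq C\bigg(\sqrt{N\ell_N}+B+N\sum_{B\leq L\leq N}\psi(L)\bigg)
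  \qquad\text{whenever $B\leq N$.}
\end{equation}
This implies the theorem, because $R_n$ is monotone in $n$. Indeed, if
$\PP(|\bvare|>x)=O(x^{-2})$, then $\psi(L)=O(\ell_L/L)$, and we take $B\asymp\sqrt{N\ell_N}$. If
$\PP(|\bvare|>x)=O(x^{-r})$ with $1<r<2$, then $\psi(L)=O(L^{1-r})$, and we take
$B\asymp N^{1/r}$. In general, the choice $B=2^{-j}N$ gives
$\limsup_N\EE(R_N)/N\leq C2^{-j}$ for every $j\in\NN$.

\medskip

\noindent\textsf{Step 1: batches.}
A \emph{discrete batch} consists of a vector $\bvare$ of immigrants arriving at time $0$, together
with their independent families. A \emph{continuous batch} consists of a Poisson point process of
pairs $(\tau,\zeta)\in(-1,0]\times(0,\infty)$ with intensity
$\delta\,\dd\tau\,\dd\zeta/(2\zeta^2)$, each point carrying an independent excursion of length
$\zeta$ which starts at time $\tau$.

Take independent batches indexed by $k\in\NN$, delay the $k$th one by $k$, and add them. The
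discrete batches give $(\bX_\ft)_{t\in\RR_+}$. The continuous batches give $\cY$ by Theorem
\ref{PitmanYor}, almost surely at all rational times. All suprema below may be taken over rational
times, which does not change $R_N$. It is thus enough to couple one discrete batch with one
continuous batch, and to use independent copies of this pair.

The \emph{leading family} is the first family of maximal lifetime. Let $H^*$ be its lifetime, with
$H^*:=0$ if $\bvare=\bzero$. The \emph{leading excursion} is the longest one. Let $\tau^*$ be its
starting time and $\zeta^*$ its length, and put $\hH:=\lceil\zeta^*\rceil$. Since
$\PP(\hH\leq h)=\ee^{-\delta/(2h)}$,
\[
  \PP(\hH=h)=\frac{\delta}{2h^2}+O(h^{-3}),\qquad h\in\NN.
\]
By Lemma \ref{lifetime}, the expected number of families with lifetime $h$ is
$\bpi_h^\top\EE(\bvare)=\delta/(2h^2)+O(\ell_h/h^3)$. Such a family can fail to lead only if another
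family has lifetime at least $h$. Given $\bvare$, the expected number of non-leading families with
lifetime $h$ is thus at most $C|\bvare|h^{-2}\min(1,|\bvare|/h)$. Therefore
\begin{equation}\label{TV}
  \PP(H^*=h)\leq Ch^{-2},\qquad |\PP(H^*=h)-\PP(\hH=h)|\leq Ch^{-2}\psi(h),\qquad h\in\NN.
\end{equation}

\noindent\textsf{Step 2: the coupling.}
Choose a maximal coupling of $H^*$ and $\hH$, and let $M:=\{H^*=\hH\}$. By \eqref{TV} and
$\psi(L/2)\leq2\psi(L)$,
\begin{equation}\label{mismatch}
  \PP\big(M^{\mathrm c},\ \max(H^*,\hH)>L/2\big)\leq C\psi(L)/L.
\end{equation}
Next draw $\bvare$ and the lifetimes of all families from their conditional law given $H^*$, and
draw the points $(\tau,\zeta)$ from their conditional law given $\hH$. Given all these data, draw
the families and excursions independently with the prescribed lifetimes and lengths, with one
exception. On $M\cap\{H^*=h\}$ we draw the leading family $\bZ^*$ jointly with an excursion $\cE$ of
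length $h$ as in Proposition \ref{family}, and we take
\[
  \cE^*_t:=\frac{\zeta^*}{h}\,\cE_{(t-\tau^*)h/\zeta^*},\qquad t\in\RR,
\]
as the leading excursion. By Brownian scaling, both batches have the correct law.

If $t-\tau^*\in[0,\zeta^*]$, then $|(t-\tau^*)h/\zeta^*-t|\leq2$. Otherwise $\cE^*_t=0$, and
$t<0$ or $t>h-2$. Hence
\[
  \sup_t|\cE_t^*-\cE_t|\leq\sup_{|t-t'|\leq2}|\cE_t-\cE_{t'}|+h^{-1}\sup_t\cE_t.
\]
By \eqref{family1} and \eqref{bridge},
\begin{equation}\label{matched}
  \EE\Big(\sup_t|\bZ^*_\ft-\cE^*_t\bu|^{5/2}\,\Big|\,M,\,H^*=h\Big)\leq C(h\ell_h)^{5/4}.
\end{equation}

The norm of the difference between the discrete batch and $\bu$ times the continuous batch at time
$t$ is at most $C$ times the sum of the following four functions $F(t)$. With the indicated $D$,
each is a shot in the sense of Lemma \ref{shots}.
\begin{enumerate}
\item[(a)] On $M$, $F(t)=|\bZ^*_\ft-\cE^*_t\bu|$ and $D=H^*$. On $M^{\mathrm c}$, $F=0$ and $D=1$.
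\item[(b)] On $M^{\mathrm c}$, $F$ is the size of the leading family (if there is one) plus the
 leading excursion, and $D=\max(H^*,\hH)$. On $M$, $F=0$ and $D=1$.
\item[(c)] $F$ is the sum of the non-leading excursions, and $D$ is the maximum of $1$ and their
 lengths.
\item[(d)] $F$ is the total size of the non-leading families, and $D$ is the maximum of $1$,
 $|\bvare|$ and their lifetimes.
\end{enumerate}
Batches with index $k>N$ do not contribute on $[0,N]$. Hence $\EE(R_N)$ is at most $C$ times the sum
of the four bounds given by Lemma \ref{shots}, whose notation $F_L^*$, $a_L$, $b_L$ we now use.

\medskip

\noindent\textsf{Step 3: the shot (a).}
By \eqref{TV} and \eqref{matched},
\[
  a_L\leq C\sum_{h>L/2}h^{-2}\sqrt{h\ell_h}\leq C\sqrt{\ell_L/L},\qquad
  b_L\leq CL^{-1}(L\ell_L)^{5/4}.
\]
Lemma \ref{shots} with $B=N$ bounds the contribution of (a) by
\[
  C\sum_{L\leq N}(N/L)^{2/5}\sqrt{L\ell_L}\leq C\sqrt{N\ell_N}.
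\]

\noindent\textsf{Step 4: the shots (b), (c) and (d).}
We claim that each of them satisfies
\begin{equation}\label{ab}
  a_L\leq C\psi(L),\qquad b_L\leq CL^{3/2}\psi(L).
\end{equation}
Since $x^r\leq L^{r-3}(L^3+x^3)$ for $x\geq0$ and $0<r\leq3$, a sufficient condition is
\begin{equation}\label{third}
  \EE\big(L^3+(F_L^*)^3;\,D>L/2\big)\leq CL^2\psi(L).
\end{equation}
For $L=1$, \eqref{ab} only asserts that $a_1$ and $b_1$ are finite, which the moment bounds below
show. So let $L\geq2$.

For (b), given all types, lifetimes and lengths, the third moment of $F_L^*$ is at most $CL^3$, by
\eqref{family2} and \eqref{bridge}. Thus \eqref{third} follows from \eqref{mismatch}.

For (c), let $\Gamma\geq F_L^*$ be the supremum over $t\leq L$ of the whole continuous batch. By
Theorem \ref{PitmanYor}, the batch is dominated by a copy of $\cY$ started at time $-1$, so
$\EE(\Gamma^3)\leq CL^3$. If $D>L/2$, then two distinct excursions are longer than $L/2$. Such
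excursions have total intensity $\delta/L$. By \eqref{bridge}, the supremum up to time $L$ of an
excursion of any given length has third moment at most $CL^3$. We bound the indicator of
$\{D>L/2\}$ by the number of such pairs and apply the multivariate Mecke formula
\cite[Theorem 4.4]{LP}. The left-hand side of \eqref{third} is then at most
$C(\delta/L)^2L^3\leq CL^2\psi(L)$.

For (d), let $\Gamma\geq F_L^*$ be the maximal size of the whole discrete batch up to time $L$.
Condition on $\bvare=\bz$. By Lemma \ref{moments}, $\EE_\bz(\Gamma^3)\leq C|\bz|(|\bz|+L)^2$. The
event $\{|\bvare|>L\}$ does not contribute to $b_L$, and it contributes at most
$C\EE(|\bvare|;|\bvare|>L)\leq C\psi(L)$ to $a_L$. For $|\bz|\leq L$ we show that
\begin{equation}\label{pairs}
  \EE_\bz\big(L^3+\Gamma^3;\,D>L/2\big)\leq C|\bz|^2L.
\end{equation}
This is clear if $|\bz|>L/2$. If $|\bz|\leq L/2$, then $D>L/2$ forces two families to have lifetimes
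greater than $L/2$. Fix one of the at most $|\bz|^2$ pairs. Then
$\Gamma\leq\Gamma_1+\Gamma_2+\Gamma_3$, where the three independent terms are the maxima up to time
$L$ for the two families and for the rest of the batch. Each of the two lifetimes exceeds $L/2$ with
probability at most $C/L$. Moreover, $\EE(\Gamma_1^3)+\EE(\Gamma_2^3)\leq CL^2$ and
$\EE(\Gamma_3^3)\leq CL^3$. So the pair contributes at most $C(L^3L^{-2}+L^2L^{-1})\leq CL$, and
\eqref{pairs} follows. Since $\EE(|\bvare|^2;|\bvare|\leq L)\leq L\psi(L)$, we obtain \eqref{third}
with the expectation restricted to $\{|\bvare|\leq L\}$. This completes the proof of \eqref{ab}.

Finally, we insert \eqref{ab} in Lemma \ref{shots}. As $\psi$ is bounded and $x\psi(x)$ is
non-decreasing, the sum over $L<B$ is at most
\[
  C\sum_{L<B}\big(NL^{3/2}\psi(L)\big)^{2/5}\leq CB^{3/5}\big(N\psi(B)\big)^{2/5}
  \leq C\big(B+N\psi(B)\big).
\]
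The remaining term is at most $CN\sum_{B\leq L\leq N}\psi(L)$. This proves \eqref{master}, hence
Theorem \ref{multi} and part (i) of Theorem \ref{main}.
\proofend

\subsection*{Proof of part (ii) of Theorem \ref{main}}

We show that the largest autoregressive residual
\[
  J_n(x):=\max_{p\leq k\leq n}\Big(x_k-\sum_{i=1}^p\alpha_ix_{k-i}\Big)
\]
tells the two processes apart. Clearly,
\begin{equation}\label{Lip}
  |J_n(X)-J_n(\cX)|\leq2\max_{0\leq k\leq n}|X_k-\cX_k|.
\end{equation}
Put
\[
  d_n:=\sigma_\alpha\sqrt{2n\log n},\qquad S:=\sup_{t\in[0,1]}\cX_t,\qquad
  \kappa:=\frac{(\bar\alpha_1^2+\dots+\bar\alpha_p^2)^{1/2}}{\bar\alpha_1+\dots+\bar\alpha_p}.
\]
Since $p\geq2$ and all $\bar\alpha_i$ are positive, $\kappa<1$. Fix $\gamma>1$ with
$\gamma^2\kappa<1$, and let $a>0$.

By \eqref{SDE}, for $p\leq k\leq n$,
\[
  \cX_k-\sum_{i=1}^p\alpha_i\cX_{k-i}=\sum_{j=1}^p\bar\alpha_j(\cX_{k-j+1}-\cX_{k-j})
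  =\mu_\vare+N_k.
\]
Here $N_k$ is the terminal value of a continuous martingale which starts from zero and has
quadratic variation at most $\kappa^2\sigma_\alpha^2\sup_{t\leq n}\cX_t$. The exponential martingale
inequality gives
\[
  \PP\Big(N_k>\gamma\kappa\sqrt a\,d_n,\ \sup_{t\leq n}\cX_t\leq\gamma an\Big)\leq n^{-\gamma}.
\]
Summing over $k$ and using scaling, we get
\begin{equation}\label{low1}
  \liminf_{n\to\infty}\PP\big(J_n(\cX)\leq\mu_\vare+\gamma\kappa\sqrt a\,d_n\big)
  \geq\PP(S\leq\gamma a).
\end{equation}

On the other hand, $X_k-\sum_i\alpha_iX_{k-i}=T_k+\vare_k$. Given the past, $T_k$ is a sum of
independent centered variables bounded by $1$, with variance
$\Sigma_k^2:=\sum_i\alpha_i(1-\alpha_i)X_{k-i}$. To study the law of $J_n(X)$, we may generate the
$T_k$ recursively as quantile transforms of independent standard normal variables $G_k$, independent
of the innovations. By \eqref{quantile}, $\|T_k-\Sigma_kG_k\|_2\leq C$, so
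\begin{equation}\label{TG}
  \EE\Big(\max_{k\leq n}|T_k-\Sigma_kG_k|\Big)\leq C\sqrt n=o(d_n).
\end{equation}

Fix $m\in\NN$ and consider the intervals $I=[(j-1)/m,j/m]$, $j=1,\dots,m$. For each $I$, the maximum
of $G_k/\sqrt{2\log n}$ over those $k$ for which $[k-p,k]\subset nI$ tends to $1$ in probability. If
$\inf_I\cX^n>a$, then $\Sigma_k^2\geq\sigma_\alpha^2an$ for all these $k$. Using $\vare_k\geq0$,
\eqref{TG} and part (i), we obtain
\[
  \liminf_{n\to\infty}\PP\big(J_n(X)\geq\gamma^{-1}\sqrt a\,d_n\big)
  \geq\PP\Big(\max_I\inf_I\cX>a\Big).
\]
Letting $m\to\infty$ gives
\begin{equation}\label{low2}
  \liminf_{n\to\infty}\PP\big(J_n(X)\geq\gamma^{-1}\sqrt a\,d_n\big)\geq\PP(S>a).
\end{equation}

As $0<S<\infty$ almost surely, we can choose $a$ with $c_0:=\PP(a<S\leq\gamma a)>0$. The
probabilities in \eqref{low1} and \eqref{low2} do not depend on the coupling, and the right-hand
sides add up to $1+c_0$. So, for large $n$ and in every coupling, both events occur with probability
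at least $c_0/2$. On their intersection
\[
  J_n(X)-J_n(\cX)\geq(\gamma^{-1}-\gamma\kappa)\sqrt a\,d_n-\mu_\vare,
\]
and \eqref{Lip} gives the first assertion.

For the second assertion, note that
$J_n(X)\geq\max_{p\leq k\leq n}\vare_k-\max_{k\leq n}|T_k|$. The sequence
$\max_{k\leq n}|T_k|/d_n$ is tight by \eqref{TG} and part (i). The sequence $J_n(\cX)^+/d_n$ is tight
because \eqref{low1} holds for every $a$. The tail assumption implies
$\liminf_n\PP(\max_{p\leq k\leq n}\vare_k>n^{1/r})>0$. Since $d_n=o(n^{1/r})$, the claim follows
from \eqref{Lip}.
\proofend

\section{Appendix}

The first two lemmas concern the offspring laws of an admissible process. Let
$f=(f_1,\dots,f_p)^\top$, where $f_i(\by):=\EE(\by^{\bxi_i})$, and let $f^{\circ k}$ be its $k$th
iterate. Then $\bq_0=\bzero$ and $\bq_{h+1}=f(\bq_h)$. Put $\bw_h:=\bone-\bq_h$.

We use the following theorem of Joffe and Spitzer \cite{JS}, see also \cite[Section V.5]{AN}. For a
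critical primitive process with finite second moments, in which not every individual has exactly one
child, $h\bw_h$ converges to a positive multiple of $\bv$. The excluded case cannot occur here,
since in that case $\bv$ is a multiple of $\bone$ and all $\sigma_i^2$ vanish. Hence
\begin{equation}\label{JS}
  c/h\leq w_{h,i}\leq C/h,\qquad h\in\NN,\quad i=1,\dots,p.
\end{equation}

\begin{Lem}\label{lifetime}
For $h\in\NN$,
\[
  \bw_h=\frac{\bv}{2h}+O\Big(\frac{\ell_h}{h^2}\Big),\qquad
  \bpi_h=\frac{\bv}{2h^2}+O\Big(\frac{\ell_h}{h^3}\Big).
\]
In particular, $\pi_{h,i}\geq ch^{-2}$ whenever $\pi_{h,i}>0$.
\end{Lem}

\noindent\textbf{Proof.}
Iterating and using the exponential decay in \eqref{PF}, we see that, for $a>0$,
\begin{equation}\label{project}
  \by_{h+1}=\bA^\top\by_h+O(h^{-a})\qquad\text{implies}\qquad
  \by_h=(\bu^\top\by_h)\bv+O(h^{-a}).
\end{equation}
Taylor's formula and \eqref{JS} give
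\[
  \bw_{h+1}=\bA^\top\bw_h-\tfrac12\bQ(\bw_h)+O(h^{-3}),\qquad
  Q_i(\bw):=\EE\big((\bw^\top\bxi_i)^2\big)-\sum_{j=1}^pA_{ji}w_j^2.
\]
Here $\bu^\top\bQ(\bv)=\sum_iu_i(\sigma_i^2+v_i^2)-\sum_ju_jv_j^2=4$. Let $x_h:=\bu^\top\bw_h$. By
\eqref{project}, $\bw_h=x_h\bv+O(h^{-2})$, and so
\[
  x_{h+1}=x_h-2x_h^2+O(h^{-3}).
\]
With \eqref{JS} this gives $1/x_{h+1}=1/x_h+2+O(1/h)$. Hence $x_h=1/(2h)+O(\ell_h/h^2)$, which
proves the first expansion. It also follows that
\[
  \bu^\top\bpi_{h+1}=x_h-x_{h+1}=\frac1{2h^2}+O\Big(\frac{\ell_h}{h^3}\Big).
\]
In particular, $\bpi_h=O(h^{-2})$. By the mean value theorem,
$\bpi_{h+1}=f(\bq_h)-f(\bq_{h-1})=\bA^\top\bpi_h+O(h^{-3})$. The second expansion now follows from
\eqref{project}.
\proofend

\begin{Lem}\label{moments}
For $\bz\in\ZZ_+^p$ and $L\in\NN$,
\[
  \EE_\bz\Big(\max_{k\leq L}|\bZ_k|^3\Big)\leq C|\bz|(|\bz|+L)^2.
\]
If $\pi_{h,i}>0$ and $0\leq k<h$, then, for all $r\in\NN$ and $x>0$,
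\[
  \EE_i(|\bZ_k|^r\mid H=h)\leq Cm_k^r,\qquad \PP_i(|\bZ_k|\leq x\mid H=h)\leq Cx^2/m_k^2.
\]
\end{Lem}

\noindent\textbf{Proof.}
The sequence $Y_k:=\bv^\top\bZ_k$ is a martingale. Given $\bZ_k$, $Y_{k+1}$ is a sum of $|\bZ_k|$
independent non-negative variables. Expand its $r$th power, where $r\geq2$. The products of $r$
distinct summands have total mean at most $Y_k^r$, and there are at most $C|\bZ_k|^{r-1}$ other
products. Hence $\EE(Y_{k+1}^r\mid\bZ_k)\leq Y_k^r+CY_k^{r-1}$. Induction on $r$ gives
\begin{equation}\label{uncond}
  \EE_\bz(|\bZ_k|^r)\leq C|\bz|(|\bz|+k)^{r-1},\qquad r\in\NN.
\end{equation}
The first assertion follows by Doob's inequality.

Next we show that
\begin{equation}\label{key}
  \EE_i\big(|\bZ_k|\ee^{-|\bZ_k|/x}\big)\leq\frac{Cx^2}{(k+1)^2},\qquad x\geq1.
\end{equation}
Take $j:=\lceil Kx\rceil$, with the constant $K$ so large that $q_{j,l}\geq\ee^{-1/x}$ and
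$\pi_{j+1,l}\geq cj^{-2}$ for all $l$. The partial derivatives of $f_i^{\circ k}$ are non-decreasing
on $[0,1]^p$, so
\[
  \pi_{k+j+1,i}=f_i^{\circ k}(\bq_{j+1})-f_i^{\circ k}(\bq_j)
  \geq\sum_{l=1}^p\pi_{j+1,l}\,\partial_lf_i^{\circ k}(\bq_j)
  \geq cj^{-2}\EE_i\big(|\bZ_k|\bq_j^{\bZ_k}\big).
\]
Lemma \ref{lifetime} now gives \eqref{key}.

For $\bz\neq\bzero$, Lemma \ref{lifetime} and \eqref{JS} yield, with some $c_1\in(0,1]$,
\[
  \PP_\bz(H=s)\leq\sum_{l:\,z_l>0}z_l\pi_{s,l}\,\bq_s^{\bz-\be_l}\leq Cs^{-2}|\bz|\ee^{-c_1|\bz|/s}.
\]
By the Markov property, every function $g\geq0$ therefore satisfies
\begin{equation}\label{density}
  \EE_i\big(g(|\bZ_k|)\mid H=h\big)
  \leq C\frac{h^2}{s^2}\,\EE_i\big(g(|\bZ_k|)\,|\bZ_k|\,\ee^{-c_1|\bZ_k|/s}\big).
\end{equation}
Take $g(y)=y^r$. If $k+1\leq s$, then $h\leq2s$, and \eqref{uncond} bounds the right-hand side by
$C(k+1)^r$. If $k+1>s$, then $h\leq2(k+1)$. In this case we use $y^r\ee^{-c_1y/(2s)}\leq Cs^r$ and
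\eqref{key} with $x=2s/c_1$, and we get the bound $Cs^r$.

Finally, let $g$ be the indicator of $[0,x]$ with $x\geq1$. By \eqref{key}, the right-hand side of
\eqref{density} is at most $Ch^2x^2/(s^2(k+1)^2)\leq Cx^2/m_k^2$. For $x<1$ the probability in
question is zero.
\proofend

\medskip

A \emph{shot} is a pair $(F,D)$, where $D\geq1$ is a random variable and $(F(t))_{t\in\RR}$ is a
non-negative process vanishing outside $(-1,D)$. In the next lemma suprema are taken over rational
times, and $L$, $B$, $N$ range over $\{1,2,4,\dots\}$.

\begin{Lem}\label{shots}
Let $(F_k,D_k)$, $k\in\NN$, be independent copies of a shot $(F,D)$. Put
\[
  F_L^*:=\sup_{t\leq L}F(t),\qquad a_L:=\EE(F_L^*;\,D>L/2),\qquad
  b_L:=\EE\big((F_L^*)^{5/2};\,L/2<D\leq L\big).
\]
Then, with an absolute constant $C$, for all $B\leq N$,
\[
  \EE\bigg(\sup_{t\leq N}\sum_{k=1}^NF_k(t-k)\bigg)
  \leq C\sum_{L<B}\Big((N/L)^{2/5}La_L+(Nb_L)^{2/5}\Big)+N\sum_{B\leq L\leq N}a_L.
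\]
\end{Lem}

\noindent\textbf{Proof.}
Divide the shots into the classes $\{L/2<D_k\leq L\}$, $L<N$, and $\{D_k>N/2\}$. For the last class
and for the classes with $L\geq B$, bound the supremum of the sum by the sum of the suprema. This
gives the last term.

Now fix $L<B$. Let $\Lambda_k$ be the supremum of $F_k$ if $L/2<D_k\leq L$, and zero otherwise.
Split $\{1,\dots,N\}$ into $N/L$ blocks of $L$ consecutive integers. At time $t$, only indices
$k\in(t-L,t+1)$ contribute to this class, and they meet at most two blocks. So the contribution is
at most twice the largest block sum of the $\Lambda_k$. By Rosenthal's inequality for non-negative
variables, the moment of order $5/2$ of a block sum is at most $C((La_L)^{5/2}+Lb_L)$. The mean of
the largest block sum is thus at most $C\big((N/L)((La_L)^{5/2}+Lb_L)\big)^{2/5}$.
\proofend

\medskip

The following estimate is the main Berry--Esseen bound of Bobkov \cite{Bob}, which extends that of
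Rio \cite{Rio}. We state it for the quantile coupling, which attains the transport distances of all
orders on the real line.

\begin{Thm}\label{Bobkov}
Let $r\geq1$, and let $Y_1,\dots,Y_m$ be independent centered random variables with
$0<\Sigma^2:=\sum_j\EE(Y_j^2)<\infty$. Let $Q$ be the quantile function of their sum, and let $G$ be
standard normal with distribution function $\Phi$. Then, with $c_r$ depending only on $r$,
\[
  \|Q(\Phi(G))-\Sigma G\|_r\leq c_r\bigg(\frac1{\Sigma^2}\sum_{j=1}^m\EE(|Y_j|^{r+2})\bigg)^{1/r}.
\]
\end{Thm}

We call $Q(\Phi(G))$ the quantile transform of $G$. It has the law of $Y_1+\dots+Y_m$. If
$\EE(|Y_j|^{r+2})\leq K_r\EE(Y_j^2)$ for all $j$, then
\begin{equation}\label{quantile}
  \|Q(\Phi(G))-\Sigma G\|_r\leq c_rK_r^{1/r},
\end{equation}
whatever the number of summands. This holds trivially also when $\Sigma=0$.

The decomposition of the limit process is due to Pitman and Yor \cite[Sections 3 and 4]{PY}. It
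combines their Poisson representation with their description of the excursion law by its length.

\begin{Thm}\label{PitmanYor}
Let $\delta>0$, and let $(\tau_j,\zeta_j)$ be the points of a Poisson point process on
$(0,\infty)^2$ with intensity $\delta\,\dd\tau\,\dd\zeta/(2\zeta^2)$. Given these points, let
$\cE^j$ be independent excursions of lengths $\zeta_j$. Then $\sum_j\cE^j_{t-\tau_j}$, $t\in\RR_+$,
has a continuous modification, which is a squared Bessel process of dimension $\delta$ starting from
zero.
\end{Thm}

Lastly, an excursion $\cE$ of length $\zeta$ satisfies, uniformly in $\zeta>0$ and $L>0$,
\begin{equation}\label{bridge}
  \sup_{t\leq L}\cE_t=\OO(\min(L,\zeta)),\qquad\text{and, if $\zeta\geq1$,}\quad
  \sup_{|t-t'|\leq2}|\cE_t-\cE_{t'}|=\OO\big(\sqrt{\zeta\ell_\zeta}\,\big).
\end{equation}
Indeed, write $\bbeta_t=\boldsymbol W_t-(t/\zeta)\boldsymbol W_\zeta$ with a four-dimensional Wiener
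process $\boldsymbol W$. The first bound follows by scaling. For the second, use
$|\cE_t-\cE_{t'}|\leq2|\bbeta_t-\bbeta_{t'}|_2\sup|\bbeta|_2$, and note that the largest oscillation
of $\boldsymbol W$ over $\lceil\zeta\rceil$ unit intervals is $\OO(\sqrt{\ell_\zeta})$, because each
oscillation has a Gaussian tail.

\begin{thebibliography}{99}

\bibitem{AN} K. B. Athreya and P. E. Ney, \emph{Branching Processes}. Springer, 1972.

\bibitem{BB} M. Barczy and D. Bezd\'any, Asymptotic behavior of some strongly critical decomposable
multi-type Galton--Watson processes with immigration. arXiv:2611.02069 (2026).

\bibitem{BBP} M. Barczy, D. Bezd\'any and G. Pap, A note on asymptotic behavior of critical
Galton--Watson processes with immigration. \emph{Involve} \textbf{14} (2021), 871--891.

\bibitem{BIP} M. Barczy, M. Isp\'any and G. Pap, Asymptotic behavior of unstable INAR($p$) processes.
\emph{Stochastic Process. Appl.} \textbf{121} (2011), 583--608. arXiv:0908.4560.

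\bibitem{Bob} S. G. Bobkov, Berry--Esseen bounds and Edgeworth expansions in the central limit theorem
for transport distances. \emph{Probab. Theory Related Fields} \textbf{170} (2018), 229--262.

\bibitem{Bor} K. A. Borovkov, On the rate of convergence of branching processes to a diffusion one.
\emph{Theory Probab. Appl.} \textbf{30} (1986), 496--506.

\bibitem{CMR} L. Coutin, B. Massat and A. R\'eveillac, Quantification of limit theorems for Hawkes
processes. arXiv:2503.21273 (2025).

\bibitem{DNS} S. Dereich, A. Neuenkirch and L. Szpruch, An Euler-type method for the strong
approximation of the Cox--Ingersoll--Ross process. \emph{Proc. R. Soc. A} \textbf{468} (2012),
1105--1115.

\bibitem{DuLi} J. G. Du and Y. Li, The integer-valued autoregressive (INAR($p$)) model.
\emph{J. Time Ser. Anal.} \textbf{12} (1991), 129--142.

\bibitem{GK} J. Geiger and G. Kersting, The Galton--Watson tree conditioned on its height. In:
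\emph{Probability Theory and Mathematical Statistics (Vilnius, 1998)}, 1999, 277--286.

\bibitem{HJ} M. Hefter and A. Jentzen, On arbitrarily slow convergence rates for strong numerical
approximations of Cox--Ingersoll--Ross processes and squared Bessel processes.
\emph{Finance Stoch.} \textbf{23} (2019), 139--172.

\bibitem{HX} U. Horst and W. Xu, Functional limit theorems for Hawkes processes.
arXiv:2401.11495 (2024).

\bibitem{IP} M. Isp\'any and G. Pap, Asymptotic behavior of critical primitive multi-type branching
processes with immigration. \emph{Stoch. Anal. Appl.} \textbf{32} (2014), 727--741.

\bibitem{JS} A. Joffe and F. Spitzer, On multitype branching processes with $\rho\leq1$.
\emph{J. Math. Anal. Appl.} \textbf{19} (1967), 409--430.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}. Cambridge University
Press, 2018.

\bibitem{Li} Z. Li, A limit theorem for discrete Galton--Watson branching processes with immigration.
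\emph{J. Appl. Probab.} \textbf{43} (2006), 289--295.

\bibitem{LuIsp} Y. Lu and M. Isp\'any, Consistent intercept estimation and inference for unit-root
INAR(2) processes. arXiv:2609.23339 (2026).

\bibitem{PY} J. Pitman and M. Yor, A decomposition of Bessel bridges.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{59} (1982), 425--457.

\bibitem{Rio} E. Rio, Upper bounds for minimal distances in the central limit theorem.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{45} (2009), 802--817.

\bibitem{Sha} S. Sharipov, Diffusion approximation of a sequence of critical branching processes with
dependent immigration. arXiv:2607.17396 (2026).

\bibitem{STW} S. Sharipov, A. Tarasov and V. Wachtel, Local limit theorem for branching processes with
immigration. arXiv:2611.19363 (2026).

\bibitem{SW} T. Shiga and S. Watanabe, Bessel diffusions as a one-parameter family of diffusion
processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{27} (1973), 37--46.

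\bibitem{WW} C. Z. Wei and J. Winnicki, Some asymptotic results for the branching process with
immigration. \emph{Stochastic Process. Appl.} \textbf{31} (1989), 261--282.

\end{thebibliography}

\end{document}
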